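\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{({\mathbb C}^*)^n}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\bone}{{\mathbf 1}}
\DeclareMathOperator{\rank}{rank}
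\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{The Tangent Cone Theorem at Every Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Suciu identified the tangent cones at the identity of the
degree one characteristic varieties of a hyperplane arrangement with
resonance varieties. We prove this theorem at every point of the
character torus, for every arrangement, as an isomorphism of germs.
In degree $i$, we show that the tangent cone at any point is the
resonance variety of order $\lfloor i/2\rfloor+1$, and that no smaller
order works for all arrangements. In particular, the usual formula
fails away from the identity in each degree $i\ge 2$. We also show
that, in every positive characteristic, the intersection lattice does
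not determine the tangent cones at the identity.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be an arrangement of $n$ affine hyperplanes in $\C^d$, with
complement $M$. By Orlik and Solomon~\cite{OS}, the cohomology ring of
$M$ can be read from the intersection lattice. Cohomology with twisted
coefficients is less well understood. A point $\rho\in\T$ prescribes
the monodromy of a rank one local system $\C_\rho$ about the
hyperplanes, and the resulting Betti numbers are recorded by the
{\em characteristic varieties}
\[
V^i_k(\A)=\{\rho\in\T\mid \dim H^i(M;\C_\rho)\ge k\}.
\]
These are finite unions of torsion-translated subtori, by
Arapura~\cite{Ar} and Budur and Wang~\cite{BW}. Finding the components
through a point $\rho$ therefore amounts to finding the tangent cone
$\cV^i_k(\A,\rho)$ of $V^i_k(\A)$ at that point. The natural candidate
for this cone is the {\em resonance variety}
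\[
\RR^i_k(\A,\rho)=\bigl\{\lambda\in H^1(M;\C)\bigm|
\dim H^i\bigl(H^*(M;\C_\rho),\lambda\cup\bigr)\ge k\bigr\}.
\]

Cohen and Suciu~\cite{CS} proved that
$\cV^1_k(\A,\bone)=\RR^1_k(\A,\bone)$. It follows that the components
of $V^1_k(\A)$ through $\bone$ are combinatorial, and that
$\RR^1_k(\A,\bone)$ is a union of linear subspaces, as Falk~\cite{Fa}
had conjectured. The equality at $\bone$ was extended to all degrees by
Cohen and Orlik~\cite{CO} and Libgober~\cite{Li}, and to formal spaces
by Dimca, Papadima, and Suciu~\cite{DPS}, \cite{DP}.

However, $V^1_k(\A)$ may have isolated points and positive-dimensional
components that miss $\bone$, see~\cite{S2}. At an arbitrary point,
Libgober~\cite{Li} proved the inclusion
$\cV^i_k(\A,\rho)\subseteq\RR^i_k(\A,\rho)$. Suciu~\cite{S4} has
recently obtained equality when $M$ is strongly formal. As he shows,
this hypothesis fails for every arrangement having the rank three braid
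arrangement as a localization. In degree one, no hypothesis is needed.

\begin{thmA}
For every arrangement $\A$, every $\rho\in\T$, and every $k\ge1$, the
map $\lambda\mapsto\rho e^\lambda$ identifies the germ of
$\RR^1_k(\A,\rho)$ at $0$ with the germ of $V^1_k(\A)$ at $\rho$,
together with their determinantal ideals. In particular,
$\cV^1_k(\A,\rho)=\RR^1_k(\A,\rho)$.
\end{thmA}

The corresponding statement in all degrees is false, and we determine
how much must be added to correct it. The variety $\RR^i_k(\A,\rho)$
records the cohomology that survives a first order deformation of
$\rho$. Deformations of order $r$ define smaller cones
$\RR^i_{k,r}(\A,\rho)$, see~\ref{sub:higher}.

\begin{thmB}
For all $\A$, $\rho$, $i$, and $k$, we have
$\cV^i_k(\A,\rho)=\RR^i_{k,r}(\A,\rho)$ whenever
$r\ge\lfloor i/2\rfloor+1$. For each $i\ge2$, there are an arrangement
in $\C^{i+1}$ and a character of order two for which this equality
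fails when $k=1$ and $1\le r\le\lfloor i/2\rfloor$.
\end{thmB}

Falk's conjecture behaves in the same way. It holds at every character
in degree one (Corollary~\ref{cor:falk}), and it fails in degree two
for twelve planes in $\C^3$ (Example~\ref{exm:quadric}).

One may also change the coefficient field. In positive characteristic,
the tangent cone at $\bone$ can be smaller than the resonance variety,
see~\cite[Example~10.7]{S1}. We show that no other combinatorial
formula can describe it in all degrees.

\begin{thmC}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$.
There are two lattice-isomorphic central arrangements of $4p+10$
hyperplanes in $\C^6$ such that no isomorphism of their lattices
matches the tangent cones at $\bone$ of their characteristic varieties
$V^4_1$ over $\Bbbk$.
\end{thmC}

The positive results rest on weights, whose use in constraining higher
products goes back to Deligne~\cite{D2} and Morgan~\cite{Mo}; see
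Budur and Rubi\'o~\cite{BR} for applications to jump loci. The closest
earlier work is that of Elduque, Geske, Herrad\'on Cueto, Maxim, and
Wang~\cite{EGHMW} on one-variable Alexander modules. Their weight
bounds, applied to a finite cover, give the estimate of
Theorem~\ref{thm:order} when $\rho$ has finite order and the direction
$\lambda$ is rational. Since resonance varieties are not known
beforehand to have dense rational points, we treat all directions at
once. We then pass to arbitrary $\rho$ by means of the Galois action on
characters, a tool used by Esnault and Kerz~\cite{EK} to study jump
loci.

Our results do not decide whether the varieties $V^1_k(\A)$ are
combinatorial, since we do not show that the cup products in Theorem~A
are combinatorial for $\rho\ne\bone$. See~\cite{S3} for a recent
account of that problem.

\section{Characteristic Varieties and Resonance}
\label{sec:res}

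In this section we define resonance of higher order, and express the
tangent cones in terms of complexes over power series rings.

\subsection{Local Systems}
Write $\A=\{H_1,\dots,H_n\}$, with $H_j=\{f_j=0\}$. For a commutative
ring $R$ and $\tau\in(R^*)^n$, let $R_\tau$ be the local system of free
rank one $R$-modules with monodromy $\tau_j$ about $H_j$. A finite
CW-model of $M$ provides a bounded cochain complex $C$ of finitely
generated free $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$-modules, whose
specialization $C(\tau)$ computes $H^*(M;R_\tau)$. For a field $\Bbbk$,
the locus
\[
V^i_k(\A,\Bbbk)=\{\tau\in(\Bbbk^*)^n\mid
\dim H^i(M;\Bbbk_\tau)\ge k\}
\]
is defined by the minors of size $\rank C^i-k+1$ of the block sum of
the differentials entering and leaving $C^i$. They generate the
{\em determinantal ideal}, which is unchanged when a contractible free
complex is added to $C$. The same definition applies to the resonance
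varieties.

We identify $H^1(M;\C)=\C^n$ with the tangent space to $\T$ at $\rho$
by means of
$\lambda\mapsto\rho e^\lambda=(\rho_1e^{\lambda_1},\dots,
\rho_ne^{\lambda_n})$. Tangent cones are regarded as sets. Since
$V^i_k(\A)$ is a finite union of translated subtori,
\begin{equation}\label{eq:cone}
\cV^i_k(\A,\rho)=\{\lambda\mid \rho e^{s\lambda}\in V^i_k(\A)
\text{ for all } s\in\C\}.
\end{equation}

\subsection{Resonance of Higher Order}
\label{sub:higher}
For $r\ge1$, set
\[
\beta^i_r(\rho,\lambda)=\dim_\C\, s^r\cdot
H^i\bigl(M;(\C[s]/s^{r+1})_{\rho e^{s\lambda}}\bigr).
\]
This is the number of free summands of the cohomology module. The
{\em resonance variety of order $r$} is
$\RR^i_{k,r}(\A,\rho)=\{\lambda\mid\beta^i_r(\rho,\lambda)\ge k\}$.

Over $\C[[s]]$, the complex $C(\rho e^{s\lambda})$ is a direct sum of
one-term complexes $\C[[s]]$ and two-term complexes
$\C[[s]]\xrightarrow{s^a}\C[[s]]$, with $a\ge0$. Let $b^i$ be the
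number of one-term summands in degree $i$. The numbers $a$ coming from
summands in degrees $i$ and $i+1$, listed with multiplicity, will be
called the {\em exponents in degree $i$} of $(\rho,\lambda)$.

\begin{lem}\label{lem:exp}
We have $\lambda\in\cV^i_k(\A,\rho)$ if and only if $b^i\ge k$.
Moreover,
\[
\beta^i_r(\rho,\lambda)=b^i+
\#\{\text{exponents $a>r$ in degrees $i-1$ and $i$}\}.
\]
The varieties $\RR^i_{k,r}(\A,\rho)$ decrease with $r$, and
$\RR^i_{k,1}(\A,\rho)=\RR^i_k(\A,\rho)$.
\end{lem}

\begin{proof}
The number $b^i$ is the generic, and hence the least, dimension of
$H^i(M;\C_{\rho e^{s\lambda}})$. So the first assertion follows
from~\eqref{eq:cone}. Modulo $s^{r+1}$, multiplication by $s^a$ is zero
if $a>r$; otherwise its kernel and cokernel are killed by $s^r$. This
gives the formula. Finally, the connecting map of
\[
0\to\C_\rho\xrightarrow{s}(\C[s]/s^2)_{\rho e^{s\lambda}}
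\to\C_\rho\to0
\]
is, up to sign, cup product with $\lambda$. Its cohomology is spanned
by the one-term summands and by both ends of the summands with $a>1$.
\end{proof}

\subsection{Minimal Complexes}
\label{sub:min}
Let $S=\C\{x_1,\dots,x_n\}$ be the ring of convergent power series,
$\m$ its maximal ideal, and $S_\nu=S/\m^\nu$. A bounded complex of
finitely generated free modules over a local ring is {\em minimal} if
its differential vanishes modulo the maximal ideal. Every bounded
complex of such modules is the sum of a minimal complex and a
contractible one, and a homotopy equivalence between minimal complexes
is an isomorphism.

The minimal part of $C(\rho e^x)$ has the form
\begin{equation}\label{eq:min}
(H^*(M;\C_\rho)\otimes S,\ D),\qquad D=D_1+D_2+\cdots,
\end{equation}
where $D_r$ is homogeneous of degree $r$ in $x$. As in the last proof,
$D_1(\lambda)$ is cup product with $\lambda$, up to sign.

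Call a minimal complex $(H\otimes S_\nu,D)$ {\em weighted} if there are
decompositions
\begin{equation}\label{eq:weighted}
H^i=\bigoplus_{w=i}^{2i}H^i_w
\quad\text{with}\quad
D_r(H^i_w)\subseteq H^{i+1}_{w+2r}\otimes S_\nu
\quad\text{for all } i,w,r.
\end{equation}
In a weighted complex, $D_r$ vanishes on $H^i$ unless $i+2r\le 2i+2$,
that is, unless $r\le\lfloor i/2\rfloor+1$.

\section{Galois Symmetry and Weights}
\label{sec:galois}

In this section we prove the following normal form, first at characters
of finite order and then in general.

\begin{thm}\label{thm:weighted}
For every $\rho\in\T$ and every $\nu\ge1$, the complex $C(\rho e^x)$
over $S_\nu$ is homotopy equivalent to a weighted complex.
\end{thm}

\subsection{The Galois Action}
\label{sub:galois}
Let $K\subset\C$ be a finitely generated field containing the
coefficients of the $f_j$. For $\sigma\in\Gal(\overline K/K)$, let
$q(\sigma)\in\widehat\Z^*$ be the inverse of the value of the
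cyclotomic character at $\sigma$. Since $K\cap\overline\Q$ is a number
field, the elements $q(\sigma)$ form an open subgroup of
$\widehat\Z^*$.

The Kummer cover $M_N\to M$, given by $y_j^N=f_j$ for $1\le j\le n$, is
a $\mu_N^n$-torsor defined over $K$. If $\rho^N=\bone$, then the
cohomology of $M$ twisted by $\rho$ is an isotypic summand of the
cohomology of $M_N$. If also $\mu_N\subset K$, the Galois action on
$\ell$-adic cohomology preserves this summand.

Fix a prime $\ell$, and let $\cO\subset\Ql$ be the ring of integers of
a finite extension of $\Q_\ell$. Given $\rho\in(\cO^*)^n$, put
\[
R=\cO[[u_1,\dots,u_n]],\qquad \tau_j=\rho_j(1+u_j).
\]
The group $R^*$ is profinite, so $\tau^q$ is defined for every
$q\in\widehat\Z$.

\begin{lem}\label{lem:galois}
For each $\sigma$, there is an $R$-linear homotopy equivalence
$\Phi\colon C(\tau)\to C(\tau^{q(\sigma)})$. If $\rho^N=\bone$ and
$\mu_N\subset K$, it can be chosen so that its specialization at $u=0$
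induces the action of $\sigma$ on $H^*(M;(\Ql)_\rho)$.
\end{lem}

\begin{proof}
Write $q=q(\sigma)$, and let $R_m$ be the quotient of $R$ by the
$m^{\text{th}}$ power of its maximal ideal. This ring is finite. So the
image of $\tau$ in it defines a character of the deck group of some
Kummer cover, and $(R_m)_\tau$ is the associated \'etale sheaf on
$M_{\overline K}$. The element $\sigma$ acts on that cover, and
conjugates each deck transformation $g$ to $g^{1/q}$. Transport of
structure thus gives isomorphisms
\[
R\Gamma(M_{\overline K},(R_m)_\tau)\longrightarrow
R\Gamma(M_{\overline K},(R_m)_{\tau^q})
\]
in the derived categories of $R_m$-modules, compatible with passage to
quotient rings. By Artin's comparison theorem for finite
coefficients~\cite[XVI.4]{SGA}, the two sides are represented by
$C(\tau)\otimes R_m$ and $C(\tau^q)\otimes R_m$.

The chain maps representing the $m^{\text{th}}$ isomorphism form a
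non-empty finite set, and these sets form an inverse system. An element
of the limit is a chain map $\Phi$ over $R$. Its mapping cone is a
bounded free complex which is acyclic over the residue field, and hence
is contractible. The last assertion follows from compatibility with the
maps $R_m\to R_m/(u)$, on passing to the limit.
\end{proof}

\subsection{Characters of Finite Order}
We use the following consequence of the Weil conjectures, due to
Deligne~\cite{D1}. Let $X$ be a smooth variety over a finitely
generated field $K$ of characteristic zero, and identify $\Ql$ with
$\C$. Then there are an element $\sigma\in\Gal(\overline K/K)$ and a
prime power $Q>1$ with two properties. The $\ell$-adic component of
$q(\sigma)$ is $Q$; and each eigenvalue of $\sigma$ on
$H^i(X_{\overline K};\Ql)$ has absolute value $Q^{w/2}$, for an integer
$w$ with $i\le w\le2i$. One takes for $\sigma$ a geometric Frobenius
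element at a point of good reduction of a normal crossing
compactification.

\begin{prop}\label{prop:torsion}
Theorem~\ref{thm:weighted} holds when $\rho$ has finite order.
\end{prop}

\begin{proof}
Let $\rho^N=\bone$, enlarge $K$ so that it contains $\mu_N$, and choose
$\sigma$ and $Q$ as above for $X=M_N$. The homomorphism $R\to S_\nu$
given by $u_j\mapsto e^{x_j}-1$ takes $\tau$ to $\rho e^x$ and
$\tau^{q(\sigma)}$ to $\rho e^{Qx}$. Apply Lemma~\ref{lem:galois}, and
pass to minimal parts. With $H=H^*(M;\C_\rho)$, we obtain an invertible
degree-preserving matrix $\Phi(x)$ over $S_\nu$ such that
\[
\Phi(x)D(x)=D(Qx)\Phi(x),\qquad \Phi(0)=\sigma.
\]
Define a $\C$-linear automorphism $F$ of the finite-dimensional space
$H\otimes S_\nu$ by $(Fv)(x)=\Phi(x/Q)\,v(x/Q)$. Then
\[
FD=DF,\qquad F(x_jv)=Q^{-1}x_jF(v),
\]
and $F$ reduces to $\sigma$ modulo $\m$.

Let $E_w$ be the sum of the generalized eigenspaces of $F$ for the
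eigenvalues of absolute value $Q^{w/2}$, and define $H_w\subseteq H$ in
the same way using $\sigma$. Then $H^i=\bigoplus_{w=i}^{2i}H^i_w$, and
reduction modulo $\m$ maps $E_w$ onto $H_w$. Lift a homogeneous basis
of each $H_w$ to $E_w$. By Nakayama's lemma, the lifts form an
$S_\nu$-basis of $H\otimes S_\nu$. Since $x_jE_w\subseteq E_{w-2}$, the
space $E_w$ is spanned by the products of monomials of degree $r$ with
basis vectors of weight $w+2r$, for $r\ge0$. In the new basis, the
inclusion $D(E_w)\subseteq E_w$ gives~\eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Fix $\nu$, and let $\Sigma\subseteq\T$ be the set of characters at
which the conclusion fails. This set is constructible and defined over
$\Q$. Indeed, $\dim H^i\le\rank C^i$ leaves finitely many choices for
the dimensions in~\eqref{eq:weighted}. For each choice, the existence
of a weighted differential, of chain maps in both directions, and of
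the two homotopies is the solvability of a finite polynomial system
over $\Q[\rho_1^{\pm1},\dots,\rho_n^{\pm1}]$. So Chevalley's theorem
applies.

Suppose $\Sigma\ne\emptyset$. Then $\Sigma$ contains a point $\rho$
with algebraic coordinates. Choose a prime $\ell$ above which all these
coordinates are units, and identify $\C$ with $\Ql$. Then
$\rho\in(\cO^*)^n$ for some $\cO$ as in~\ref{sub:galois}. Choose $N$
divisible by $\ell$ and by the order of the multiplicative group of the
residue field of $\cO$, and such that every $q\in\widehat\Z^*$
congruent to $1$ modulo $N$ has the form $q(\sigma)$.

For $m\in\Z$, let $q$ have $\ell$-adic component $1+Nm$ and all other
components $1$. Then $\rho^q=\rho^{1+Nm}$, and Lemma~\ref{lem:galois}
gives a homotopy equivalence over $S_\nu$,
\[
C(\rho e^x)\simeq C\bigl(\rho^{1+Nm}e^{(1+Nm)x}\bigr).
\]
Condition~\eqref{eq:weighted} is unaffected by rescaling $x$. Hence
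$\rho^{1+Nm}\in\Sigma$ for all $m$.

Let $G$ be the Zariski closure of the group generated by $\rho^N$. We
have shown that $\Sigma\cap\rho G$ is dense in $\rho G$. Being
constructible, it contains a dense open subset of $\rho G$. Now
$\rho G$ is a union of components of the algebraic group
$\bigcup_{j=0}^{N-1}\rho^jG$, in which the points of finite order are
dense. So $\Sigma$ contains a point of finite order, contrary to
Proposition~\ref{prop:torsion}.
\end{proof}

\section{Tangent Cones}
\label{sec:cones}

In this section we deduce Theorem~A and the first half of Theorem~B.

\begin{thm}\label{thm:linear}
For every $\rho\in\T$, the part of the complex~\eqref{eq:min} in
degrees $0$, $1$, and $2$ is isomorphic over $S$ to
$(H^{\le2}(M;\C_\rho)\otimes S,D_1)$.
\end{thm}

\begin{proof}
Let $\nu\ge2$. By Theorem~\ref{thm:weighted}, there is an isomorphism
$\psi$ from~\eqref{eq:min}, taken modulo $\m^\nu$, to a weighted
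complex. The differential of the latter is linear on $H^0$ and $H^1$.
Comparing linear terms, we see that $\phi=\psi(0)^{-1}\psi$ satisfies
$\phi D\equiv D_1\phi\pmod{\m^\nu}$ on $H^0$ and $H^1$.

Let $P$ be the free $S$-module of degree-preserving endomorphisms of
$H^{\le2}\otimes S$. Define an $S$-linear map $\Psi$ from $P$ to a
finitely generated free module $P'$ by letting $\Psi(\phi)$ be the
restriction of $\phi D-D_1\phi$ to degrees $0$ and $1$. By the
Artin--Rees lemma, $\im\Psi\cap\m^\nu P'\subseteq\Psi(\m P)$ for large
$\nu$. For such $\nu$, lift $\phi$ to $P$. Subtracting a suitable
element of $\m P$ makes it a chain map. It still reduces to the
identity modulo $\m$, so it is an isomorphism.
\end{proof}

The two complexes in this theorem define the determinantal ideals of
$V^1_k(\A)$ at $\rho$ and of $\RR^1_k(\A,\rho)$ at $0$. Since
$\RR^1_k(\A,\rho)$ is a cone, Theorem~A follows. Combining it with the
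structure of $V^1_k(\A)$, we obtain:

\begin{cor}\label{cor:falk}
For every $\rho$, the variety $\RR^1_k(\A,\rho)$ is a finite union of
rational linear subspaces. The components of $V^1_k(\A)$ through $\rho$
are the sets $\rho\exp(L)$, where $L$ runs over the components of
$\RR^1_k(\A,\rho)$. In particular, a point $\rho\ne\bone$ of
$V^1_1(\A)$ is isolated if and only if $\lambda\cup\eta\ne0$ for all
non-zero $\lambda\in H^1(M;\C)$ and $\eta\in H^1(M;\C_\rho)$.
\end{cor}

\begin{thm}\label{thm:order}
For all $\rho\in\T$ and $\lambda\in\C^n$, the exponents in degree $i$
are at most $\lfloor i/2\rfloor+1$. Consequently,
$\cV^i_k(\A,\rho)=\RR^i_{k,r}(\A,\rho)$ for $r\ge\lfloor i/2\rfloor+1$.
\end{thm}

\begin{proof}
Take $\nu$ greater than all the exponents of $(\rho,\lambda)$, and
substitute $x=s\lambda$ in the weighted complex of
Theorem~\ref{thm:weighted}. The positive exponents in degree $i$ can be
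read from any diagonal form of its differential on $H^i$, modulo
$s^\nu$. Each entry of this matrix joining weight $w$ to weight $w'$ is
zero or a constant multiple of $s^{(w'-w)/2}$.

Choose a non-zero entry of least degree, joining $w_0$ to $w_0'$, and
use it to clear its row and column. The entry joining $w$ to $w'$ is
changed by a monomial of degree
\[
\tfrac12\bigl((w'-w_0)+(w_0'-w)-(w_0'-w_0)\bigr)=\tfrac12(w'-w).
\]
So the matrix keeps its form, and we may continue until it is diagonal.
Every non-zero diagonal entry has degree $(w'-w)/2\le(i+2)/2$. The
second assertion follows from Lemma~\ref{lem:exp}.
\end{proof}

\begin{cor}\label{cor:lines}
If $\A$ is an affine arrangement in $\C^2$ or a central arrangement in
$\C^3$, then $\cV^i_k(\A,\rho)=\RR^i_k(\A,\rho)$ for all $\rho$, $i$,
and $k$.
\end{cor}

\begin{proof}
In the first case $M$ has the homotopy type of a $2$-complex, so all
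exponents are at most $1$. In the second case $M$ is the product of
such a complement with $\C^*$. A tensor product of complexes with
exponents at most $1$ has the same property.
\end{proof}

\begin{rem}
So far, the linearity of the $f_j$ has played no role. Theorem~A,
Corollary~\ref{cor:falk}, and Theorem~\ref{thm:order} hold, with the
same proofs, for the complement in $\C^d$ of any $n$ distinct
irreducible hypersurfaces.
\end{rem}

\section{Examples in Higher Degree}
\label{sec:examples}

In this section we realize relative cohomology groups inside the
twisted cohomology of arrangements. We use them to complete the proof
of Theorem~B, and to find a non-linear resonance variety.

\subsection{Relative Cohomology}
Let $B$ be a complex manifold, and let $g_1,\dots,g_m$ be holomorphic
functions on $B$. Assume that, at each point, those $g_l$ which vanish
have independent differentials. Let $Z=\{g_1\cdots g_m=0\}$, let
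$j\colon B\setminus Z\to B$ be the inclusion, and set
\[
Y=\{(b,v)\in B\times\C^m\mid v_l\ne0 \text{ and } v_l\ne g_l(b)
\text{ for all } l\},
\]
with projection $\pi\colon Y\to B$.

Let $\Bbbk$ be a field. For a nowhere zero function $f$ and
$\alpha\in\Bbbk^*$, write $\langle f,\alpha\rangle$ for the pullback by
$f$ of the rank one local system on $\C^*$ with monodromy $\alpha$.
Given $\alpha_l,\alpha_l'\in\Bbbk^*\setminus\{1\}$, define local
systems on $Y$ and on $B\setminus Z$, respectively, by
\[
\cL=\bigotimes_l\langle v_l,\alpha_l\rangle\otimes
\langle v_l-g_l,\alpha'_l\rangle,
\qquad
\cL'=\bigotimes_l\langle g_l,\alpha_l\alpha_l'\rangle .
\]

\begin{lem}\label{lem:rel}
We have $R\pi_*\cL\cong j_!\cL'[-m]$. Hence, for every local system
$\cN$ of finite rank on $B$,
\[
H^{i+m}(Y;\cL\otimes\pi^*\cN)\cong H^i(B;j_!\cL'\otimes\cN),
\]
naturally in $\cN$. If $\alpha_l\alpha_l'=1$ for all $l$, the right
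side is $H^i(B,Z;\cN)$.
\end{lem}

\begin{proof}
Over $B\setminus Z$, the substitution $v_l=g_lv_l'$ identifies $Y$ with
the product $(B\setminus Z)\times(\C\setminus\{0,1\})^m$. It identifies
$\cL$ with the exterior product of $\cL'$ and $m$ non-trivial rank one
local systems on $\C\setminus\{0,1\}$. Each of the latter has
one-dimensional cohomology, concentrated in degree one.

It remains to show that the stalks of $R\pi_*\cL$ vanish on $Z$. Near a
point of $Z$, use the $g_l$ that vanish there as part of a coordinate
system, and make the above substitution for the other indices. The
preimage of a small polydisc becomes a product, one factor of which is
$\{(g,v)\mid |g|<\epsilon,\ v\ne0,\ v\ne g\}$. This factor has the
homotopy type of a $2$-torus, on which $\cL$ is non-trivial and thus
acyclic. Now apply the K\"unneth formula. The remaining assertions
follow from the projection formula.
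\end{proof}

Suppose that $\Bbbk=\C$, that $B$ is an arrangement complement, and
that $g_l=P_l^c-Q_l^c$, where $P_l$ and $Q_l$ are non-proportional
affine functions. Then
\begin{equation}\label{eq:M}
M=\{(b,z)\in B\times\C^m\mid z_l^c\ne P_l(b)^c \text{ and }
z_l^c\ne Q_l(b)^c\text{ for all }l\}
\end{equation}
is an arrangement complement, and $v_l=z_l^c-Q_l^c$ identifies $Y$ with
$M/\mu_c^m$. Take $\alpha_l=\alpha_l'=-1$. The pullback of $\cL$ to $M$
is $\C_\rho$, where $\rho$ is $1$ on the hyperplanes coming from $B$
and $-1$ on the others. Thus
\begin{equation}\label{eq:summand}
H^i(B,Z;\cN)\cong H^{i+m}(M;\C_\rho\otimes\cN)^{\mu_c^m}.
\end{equation}
This isomorphism is compatible with connecting maps. So, for
$\lambda\in H^1(B;\C)$, the complex $(H^*(B,Z;\C),\lambda\cup)$ is, up
to shift and sign, the invariant summand of
$(H^*(M;\C_\rho),\lambda\cup)$.

\subsection{Sharpness of the Order}
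For $m\ge1$, let $\A_m$ be the arrangement of $5m+3$ hyperplanes in
$\C^{2m+1}$ with defining polynomial
\[
t(t^2-1)\prod_{l=1}^m w_l\,\bigl(z_l^2-(t-1)^2\bigr)
\bigl(z_l^2-(2w_l-t-1)^2\bigr).
\]
Its complement has the form~\eqref{eq:M}, with $c=2$,
\[
B=U\times(\C^*)^m,\qquad U=\C\setminus\{0,\pm1\},\qquad
g_l=4(w_l-1)(w_l-t).
\]
The hypothesis on the $g_l$ holds because $t\ne1$. Let $\rho$ be the
character of order two defined above. Let $\lambda$ have coordinate $1$
on the hyperplane $t=0$, and $0$ elsewhere. The argument below exhibits
a Jordan block; for non-semisimple Alexander modules of other
varieties, see~\cite{EHMW}.

\begin{prop}\label{prop:sharp}
The vector $\lambda$ lies in $\RR^{2m}_{1,m}(\A_m,\rho)$, but not in
$\cV^{2m}_1(\A_m,\rho)$.
\end{prop}

\begin{proof}
The pair $(B,Z)$ fibers over $U$, with fiber the $m^{\text{th}}$ power
of the pair $(\C^*,\{1,t\})$. The homology of $(\C^*,\{1,t\})$ is
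concentrated in degree one. It has a basis consisting of a loop about
$0$ and a path from $1$ to $t$. When $t$ circles $0$, the loop is added
to the path. When $t$ circles $\pm1$, both classes are unchanged. Let
$\cK$ be the dual local system on $U$. Then $\cK^{\otimes m}$ has the
summand $\Sym^m\cK$, whose monodromy is a single unipotent Jordan block
of size $m+1$ about $0$, and is trivial about $\pm1$.

The local system $\cN=(\C[s]/s^{m+1})_{e^{s\lambda}}$ on $U$ has the
same description, so $\Sym^m\cK\cong\cN^\vee$. Therefore
\[
H^m(B,Z;\cN)=H^0(U;\cK^{\otimes m}\otimes\cN)\supseteq\End(\cN).
\]
The identity of $\cN$ is not killed by $s^m$. By~\eqref{eq:summand},
$\beta^{2m}_m(\rho,\lambda)\ge1$.

The fiber of $M\to U$ over $t$ is $F_t^m$, where $F_t$ is the
complement of the five lines $w=0$, $z=\pm(t-1)$, and
$z=\pm(2w-t-1)$. For every $t\in U$, exactly two of these lines are
parallel, and no three are concurrent. So $M\to U$ is a fiber bundle,
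by Randell's isotopy theorem~\cite{Ra}. The line $z=2w-t-1$ meets the
other four in four distinct points. By Oka and Sakamoto~\cite{OkS}, its
meridian is central in $\pi_1(F_t)$. This meridian acts by $-1$, so
$H^0(F_t;\C_\rho)=H^1(F_t;\C_\rho)=0$.

Thus $F_t^m$ has no twisted cohomology below degree $2m$. For $s\in\C$,
we get
\[
H^{2m}(M;\C_{\rho e^{s\lambda}})=
H^0(U;\mathcal H\otimes\C_{e^{s\lambda}}),
\]
where $\mathcal H$ is the local system with stalks
$H^{2m}(F_t^m;\C_\rho)$. This group vanishes unless $e^{-s}$ is an
eigenvalue of the monodromy of $\mathcal H$ about $0$. The conclusion
follows from~\eqref{eq:cone}.
\end{proof}

This proves the second half of Theorem~B for $i=2m$. For $i=2m+1$,
multiply $M$ by $\C\setminus\{0,1\}$, with monodromy $-1$ about both
points. By the K\"unneth formula, all the groups considered above are
shifted up by one degree. The case $m=1$ also shows that
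Corollary~\ref{cor:lines} does not extend to affine arrangements in
$\C^3$.

\begin{exm}\label{exm:quadric}
In the plane with coordinates $(t,y)$, choose two generic triangles,
each with one vertex on each of the three lines $t^3=1$. Let $B$ be the
complement of their six sides. Take $m=1$ and $g_1=t^3-1$, so that $Z$
has three disjoint components $Z_1,Z_2,Z_3$. Then~\eqref{eq:M}, with
$c=3$, is the complement of an arrangement $\A$ of twelve planes in
$\C^3$. We claim that, for some $k$, the variety $\RR^2_k(\A,\rho)$ is
not a union of linear subspaces.

Write $H^1(B;\C)=\C^3\otimes\C^2$. Here the second factor indexes the
triangles, and the basis vector $e_j\in\C^3$ indexes the side opposite
the vertex on the $j^{\text{th}}$ line. The kernel of restriction to
$Z_j$ is $r_j\otimes\C^2$, where $r_j=e_{j+1}-e_{j+2}$, with indices
modulo $3$. These kernels meet pairwise in $0$. Hence $H^0(B,Z)=0$ and
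$H^1(B,Z)=H^0(Z)/H^0(B)$. By the exact sequence of the pair, $\lambda$
annihilates the class of a non-constant vector $(a_1,a_2,a_3)$ if and
only if
\[
a_j\lambda-\mu=r_j\otimes v_j\qquad(j=1,2,3)
\]
for some $\mu\in H^1(B;\C)$ and $v_j\in\C^2$.

If $a_1=a_2$, these equations give $v_1=v_2=0$ and
$\lambda\in r_3\otimes\C^2$; the other coincidences are similar. If the
$a_j$ are distinct, eliminating $\lambda$ and $\mu$ gives
$(a_2-a_3)v_1=(a_3-a_1)v_2=(a_1-a_2)v_3$. In all cases, $\lambda$ lies
on the irreducible quadric cone
\[
\mathcal Q=\{r\otimes v\mid r\in\operatorname{span}(r_1,r_2),\
v\in\C^2\}.
\]
Conversely, for generic $r\otimes v\in\mathcal Q$, extend $r$ to a
basis $r,r'$ of $\operatorname{span}(r_1,r_2)$. Each $r_j$ is
proportional to a vector $a_jr-r'$, so $\mu=r'\otimes v$ gives a
solution. Hence the closed set on which
$H^1(H^*(B,Z),\lambda\cup)\ne0$ is $\mathcal Q$.

By~\eqref{eq:summand}, the restriction of $\beta^2_1(\rho,\cdot)$ to
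$H^1(B;\C)$ is a sum of two upper semicontinuous functions, one of
which is positive precisely on $\mathcal Q$. Let $k$ be the generic
value of the sum on $\mathcal Q$. Its generic value on any larger
irreducible subvariety is less than $k$. So $\mathcal Q$ is a component
of $\RR^2_k(\A,\rho)\cap H^1(B;\C)$, which proves the claim.
\end{exm}

\section{Positive Characteristic}
\label{sec:charp}

In this section we prove Theorem~C. Throughout, $\Bbbk$ is an
algebraically closed field of characteristic $p>0$. The two
arrangements are distinguished by a winding number along a triangle.
This is a form of the linking invariant of Artal, Florens, and
Guerville-Ball\'e~\cite{AFG}, which Guerville-Ball\'e and
Viu-Sos~\cite{GV} used to construct real Zariski pairs.
Lemma~\ref{lem:rel} allows us to detect it on a subtorus through
$\bone$.

\subsection{A Pair of Arrangements}
Let $I\subset\Z^2$ be the union of the three sets
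\begin{align*}
I_1&=\{0,\dots,p-1\}\times\{0,1\},\\
I_2&=\{p,\dots,2p-1\}\times\{p,p+1\},\\
I_3&=\{3p,4p\}\times\{-3p,-p\}.
\end{align*}
Fix a transcendental number $\xi$ whose argument $\theta$ satisfies
$0<\theta<\pi/(4p^2)$. Let $\zeta$ be either $1$ or $e^{2\pi i/p}$. Put
$\xi_{ab}=\zeta\xi$ for $(a,b)\in I_2$, and $\xi_{ab}=\xi$ otherwise.
Define linear forms on $\C^3$ by
\[
\phi_{ab}=\xi_{ab}^{\,a}\,x+y+\xi_{ab}^{-b}\,z,\qquad (a,b)\in I.
\]
Let $\A_\zeta$ be the arrangement in $\C^6$ defined by these $4p+4$
forms, together with the six forms
\begin{equation}\label{eq:six}
v_1,\quad v_1-x,\quad v_2,\quad v_2-y,\quad v_3,\quad v_3-z .
\end{equation}

\begin{lem}\label{lem:lattice}
The lattice of $\A_\zeta$ does not depend on $\zeta$, and its
automorphisms preserve the set of hyperplanes~\eqref{eq:six}.
\end{lem}

\begin{proof}
The sets $I_1,I_2,I_3$ share no value of $a$ and no value of $b$. The
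values of $a+b$ that they share are multiples of $p$. It follows that
two of the planes $\ker\phi_{ab}$ have the same trace on $z=0$, on
$x=0$, or on $y=0$ precisely when they have the same $a$, the same $b$,
or the same $a+b$, respectively. This decides the dependence of every
triple among $x,y,z,\phi_{ab}$, except for triples of forms $\phi_{ab}$
no two of which share any of these values.

Such a triple is independent. Its determinant is a sum of six terms,
each a root of unity times a power of $\xi$. An even and an odd
permutation of three letters differ by a transposition. So the
corresponding exponents differ by a difference of values of $a$, $b$,
or $a+b$, and are distinct. If the determinant vanished, each exponent
would occur at least twice. The three even exponents would then be
equal, and so would the three odd ones. This is impossible, since the
two triples have the same sum.

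Thus the matroid of $x,y,z,\phi_{ab}$ does not depend on $\zeta$. It
determines that of $\A_\zeta$. Namely, to find the rank of a subset,
count the pairs in~\eqref{eq:six} that it meets, and add the rank of
its forms $\phi_{ab}$ together with the coordinates $x,y,z$ whose pairs
it contains. Finally, the three pairs in~\eqref{eq:six} are the only
pairs whose deletion lowers the rank of $\A_\zeta$.
\end{proof}

Let $B_\zeta\subset\C^3$ be the complement of the planes
$\ker\phi_{ab}$, and let $Z_\zeta=B_\zeta\cap\{xyz=0\}$.

\begin{lem}\label{lem:winding}
The group $H^1(B_\zeta,Z_\zeta;\Bbbk)$ is $\Bbbk$ if $\zeta=1$, and is
zero otherwise.
\end{lem}

\begin{proof}
The three irreducible components of $Z_\zeta$ meet pairwise in
punctured coordinate axes, and have no common point. So $Z_\zeta$ is
connected, and the group in question is the kernel of
\[
\Bbbk^I=H^1(B_\zeta;\Bbbk)\to H^1(Z_\zeta;\Bbbk).
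\]
By the choice of $\theta$, none of $\xi_{ab}^a$, $\xi_{ab}^b$,
$\xi_{ab}^{a+b}$ is a negative real number. Hence the boundary $\gamma$
of the real triangle spanned by the standard basis of $\C^3$ lies in
$Z_\zeta$. By Mayer--Vietoris, $H_1(Z_\zeta)$ is generated by $\gamma$
and the homology of the three components.

A class $\mu\in\Bbbk^I$ vanishes on the three components if and only if
its sum over each fiber of $a$, of $b$, and of $a+b$ is zero. The
fibers of $a$, and those of $a+b$ with $p\nmid a+b$, force
\[
\mu_{a,0}=-\mu_{a,1}=\kappa\ \text{ on } I_1,\qquad
\mu_{a,p+1}=-\mu_{a,p}=\kappa'\ \text{ on } I_2,
\]
for constants $\kappa$ and $\kappa'$. The fibers $a+b=0,p,2p,3p$ then
give
\[
\mu_{3p,-3p}=-\kappa,\quad \mu_{4p,-3p}=\kappa,\quad
\mu_{3p,-p}=\kappa',\quad \mu_{4p,-p}=-\kappa'.
\]
Since $p=0$ in $\Bbbk$, the remaining conditions reduce to
$\kappa=\kappa'$. So the solutions are the multiples of the class $\mu$
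with $\kappa=\kappa'=1$.

With $\Arg$ denoting the principal argument, the winding number of
$\phi_{ab}$ along $\gamma$ is
\[
\frac1{2\pi}\bigl(\Arg\xi_{ab}^{a+b}-\Arg\xi_{ab}^{a}
-\Arg\xi_{ab}^{b}\bigr).
\]
It is zero whenever $\xi_{ab}=\xi$. Thus $\mu(\gamma)=0$ if $\zeta=1$.
If $\zeta=e^{2\pi i/p}$, put $h=\zeta\xi$. Only $I_2$ contributes, and
the sum telescopes. It shows that $\mu(\gamma)$ is the residue modulo
$p$ of the integer
\[
\frac1{2\pi}\bigl(\Arg h^{3p}-\Arg h^{2p}\bigr)
-\frac p{2\pi}\bigl(\Arg h^{p+1}-\Arg h^{p}\bigr).
\]
The first difference of arguments is $p\theta$. The second is congruent
to $\theta+2\pi/p$ modulo $2\pi$. Therefore $\mu(\gamma)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write a point of $T=(\Bbbk^*)^{4p+10}$ as $(\tau,\alpha,\alpha')$,
where $\tau\in(\Bbbk^*)^I$ and $\alpha_l,\alpha_l'$ correspond to the
$l^{\text{th}}$ pair in~\eqref{eq:six}. Let $T^\circ$ be the open set
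on which these six coordinates differ from $1$. Let $T'$ be the
three-dimensional subtorus given by $\tau=\bone$ and
$\alpha_l\alpha_l'=1$. Put $V=V^4_1(\A_\zeta,\Bbbk)$.

The complement of $\A_\zeta$ is the space $Y$ of Lemma~\ref{lem:rel},
for $B=B_\zeta$ and $(g_1,g_2,g_3)=(x,y,z)$. By that lemma, the fourth
twisted Betti number at a point of $T^\circ$ depends only on its coset
modulo $T'$. On $T'\cap T^\circ$, it equals
$\dim H^1(B_\zeta,Z_\zeta;\Bbbk)$.

If $\zeta=1$, Lemma~\ref{lem:winding} gives $T'\subseteq V$. So the
tangent cone of $V$ at $\bone$ contains a vector whose six coordinates
indexed by~\eqref{eq:six} are all non-zero.

Now let $\zeta\ne1$. Each coset of $T'$ meets $T^\circ$ in a dense
subset, so the closure $W$ of $V\cap T^\circ$ is stable under $T'$. If
$W$ contained $\bone$, it would contain $T'$, contrary to
Lemma~\ref{lem:winding}. Hence $\prod_l(\alpha_l-1)(\alpha_l'-1)$
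vanishes on $V$ near $\bone$. So every vector in the tangent cone has a
zero among those six coordinates. By Lemma~\ref{lem:lattice}, no
lattice isomorphism carries one cone to the other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~Arapura, {\em Geometry of cohomology support loci for
local systems I}, J. Algebraic Geom. {\bf 6} (1997), 563--597.

\bibitem{AFG} E.~Artal Bartolo, V.~Florens, B.~Guerville-Ball\'e,
{\em A topological invariant of line arrangements}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. {\bf 17} (2017), 949--968.

\bibitem{SGA} M.~Artin, A.~Grothendieck, J.-L.~Verdier, {\em Th\'eorie
des topos et cohomologie \'etale des sch\'emas (SGA 4)}, Tome 3,
Lecture Notes in Math. {\bf 305}, Springer, 1973.

\bibitem{BR} N.~Budur, M.~Rubi\'o, {\em $L$-infinity pairs and
applications to singularities}, Adv. Math. {\bf 354} (2019).

\bibitem{BW} N.~Budur, B.~Wang, {\em Cohomology jump loci of
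quasi-projective varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48}
(2015), 227--236.

\bibitem{CO} D.~Cohen, P.~Orlik, {\em Arrangements and local systems},
Math. Res. Lett. {\bf 7} (2000), 299--316.

\bibitem{CS} D.~Cohen, A.~Suciu, {\em Characteristic varieties of
arrangements}, Math. Proc. Cambridge Philos. Soc. {\bf 127} (1999),
33--53.

\bibitem{D1} P.~Deligne, {\em Poids dans la cohomologie des
vari\'et\'es alg\'ebriques}, Proc. Internat. Congress Math.
(Vancouver, 1974), vol.~1, 79--85.

\bibitem{D2} P.~Deligne, {\em La conjecture de Weil II}, Publ. Math.
IH\'ES {\bf 52} (1980), 137--252.

\bibitem{DP} A.~Dimca, S.~Papadima, {\em Non-abelian cohomology jump
loci from an analytic viewpoint}, Commun. Contemp. Math. {\bf 16}
(2014).

\bibitem{DPS} A.~Dimca, S.~Papadima, A.~Suciu, {\em Topology and
geometry of cohomology jump loci}, Duke Math. J. {\bf 148} (2009),
405--457.

\bibitem{EGHMW} E.~Elduque, C.~Geske, M.~Herrad\'on Cueto, L.~Maxim,
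B.~Wang, {\em Mixed Hodge structures on Alexander modules},
arXiv:2002.01589.

\bibitem{EHMW} E.~Elduque, M.~Herrad\'on Cueto, L.~Maxim, B.~Wang,
{\em Alexander modules, Mellin transformation and variations of mixed
Hodge structures}, preprint, 2021.

\bibitem{EK} H.~Esnault, M.~Kerz, {\em Arithmetic subspaces of moduli
spaces of rank one local systems}, arXiv:1902.02961.

\bibitem{Fa} M.~Falk, {\em Arrangements and cohomology}, Ann. Comb.
{\bf 1} (1997), 135--157.

\bibitem{GV} B.~Guerville-Ball\'e, J.~Viu-Sos, {\em Configurations of
points and topology of real line arrangements}, Math. Ann. {\bf 374}
(2019), 1--35.

\bibitem{Li} A.~Libgober, {\em First order deformations for rank one
local systems with a non-vanishing cohomology}, Topology Appl.
{\bf 118} (2002), 159--168.

\bibitem{Mo} J.~Morgan, {\em The algebraic topology of smooth algebraic
varieties}, Publ. Math. IH\'ES {\bf 48} (1978), 137--204.

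\bibitem{OkS} M.~Oka, K.~Sakamoto, {\em Product theorem of the
fundamental group of a reducible curve}, J. Math. Soc. Japan {\bf 30}
(1978), 599--602.

\bibitem{OS} P.~Orlik, L.~Solomon, {\em Combinatorics and topology of
complements of hyperplanes}, Invent. Math. {\bf 56} (1980), 167--189.

\bibitem{Ra} R.~Randell, {\em Lattice-isotopic arrangements are
topologically isomorphic}, Proc. Amer. Math. Soc. {\bf 107} (1989),
555--559.

\bibitem{S1} A.~Suciu, {\em Fundamental groups of line arrangements:
enumerative aspects}, Contemp. Math. {\bf 276} (2001), 43--79.

\bibitem{S2} A.~Suciu, {\em Translated tori in the characteristic
varieties of complex hyperplane arrangements}, Topology Appl.
{\bf 118} (2002), 209--223.

\bibitem{S3} A.~Suciu, {\em Profinite completions and cohomology jump
loci}, arXiv:2609.38675.

\bibitem{S4} A.~Suciu, {\em Formality of finite abelian covers and
Jordan blocks of the monodromy}, arXiv:2611.25421.

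\end{thebibliography}

\end{document}
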